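\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,body={16.3cm,22.8cm},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\sus}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
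\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{The magnitude of polyhedra and their tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnitude, Polytopes, Tangent cones, Local formulas, Bessel potentials}
\subjclass[2020]{51F99, 52B11, 31B15}

\begin{document}

\begin{abstract}
T.Leinster and S.Willerton conjectured that the magnitude function of a convex body is a polynomial. This fails in general, and complete large-scale expansions have since been established for smooth domains. We determine the large-scale behaviour for polyhedra. For every finite union of polytopes, in any dimension, the magnitude function is a polynomial up to an exponentially small error. The polynomial is a sum over faces, each contributing its volume times a universal weight of its tangent cone. For convex polytopes the estimate is uniform over a normal fan, with an error exponentially small in the length of the shortest edge.

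We also compute the weight of a facet, and show that a planar corner of small angle $\theta$ has weight asymptotic to a positive multiple of $1/\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Magnitude is a numerical invariant of metric spaces. It was introduced by T.Leinster \cite{Le} as an Euler characteristic of enriched categories, and it has ties to volume, capacity, dimension and biological diversity \cite{LM}. For a finite set $X \sus \RR^n$, the magnitude $\Mag(X)$ is the sum of the entries of the inverse of the matrix $(e^{-|x-y|})_{x,y \in X}$. For compact $X$ it is the supremum over finite subsets. The {\it magnitude function} of $X$ is $t \mapsto \Mag(tX)$.

In \cite{LW} T.Leinster and S.Willerton conjectured that for compact convex $X$
\begin{equation} \label{eq:LW}
\Mag(tX) = \sum_{k=0}^n \frac{V_k(X)}{k!\,\omega_k}\, t^k,
\end{equation}
where $V_k$ are the intrinsic volumes and $\omega_k$ is the volume of the unit $k$-ball. They also proposed that \eqref{eq:LW} holds asymptotically for finite unions of convex sets. Part of the evidence was numerical, and included squares and cubes \cite{Wi}.

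J.A.Barcel\'o and A.Carbery \cite{BC} confirmed the coefficient of $t^n$ as $t \to \infty$ for all compact sets. They also found that the magnitude function of the five-dimensional ball is not a polynomial. For domains with {\it smooth} boundary, H.Gimperlein and M.Goffeng \cite{GG} obtained a complete asymptotic series in descending powers of $t$ when $n$ is odd. With N.Louca \cite{GGL} they extended this to all $n$. The series does in general not terminate, for instance the disk has terms of negative degree. These expansions rest on a symbol calculus along a smooth boundary, and to our knowledge the literature has no complete expansion for any polytope of dimension at least two. So two questions remain. What is the large-scale behaviour of the magnitude function of a square, a cube, or a general polyhedron? And which geometric data does it record?

We show that for polyhedra the polynomial behaviour predicted in \cite{LW} does hold, up to an exponentially small error. The intrinsic volumes must however be replaced by other sums over faces. For a convex polytope $P \sus \RR^n$ and a face $F$, let $\cone_F(P)$ be the tangent cone of $P$ at $F$. We construct a weight $\mu$ on polyhedral cones, invariant under isometries, such that
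\begin{equation} \label{eq:intro}
\Mag(tP) = \sum_{F \text{ face of } P} \mu(\cone_F(P))\, \vol(F)\, t^{\dim F} + O(e^{-ct}), \qquad t \to \infty,
\end{equation}
for some $c>0$ depending on $P$. Here $\vol(F)$ is the volume of $F$ in its affine span. This is our main result, Theorem \ref{thm:main}. It holds in every dimension and for every finite union of polytopes, which need not be convex, pure-dimensional or a manifold. For convex polytopes we do not need to dilate either. It is enough that the normal fan is fixed and the edges are long.

The weight is $1/(n!\,\omega_n)$ for the interior and $(n+1)/(2\,n!\,\omega_n)$ for a facet, in agreement with the smooth case. So a convex polygon with area $A$, perimeter $L$ and angles $\theta_i$ has
\begin{equation} \label{eq:polygon}
\Mag(tP) = \frac{A}{2\pi}\,t^2 + \frac{3L}{4\pi}\,t + \sum_i \mu(\theta_i) + O(e^{-ct}).
\end{equation}
For a smooth convex planar domain the constant term is always $9/8$, by \cite[Thm. 1.1]{GGL}. Corners behave differently. Theorem \ref{thm:corner} shows that $\theta\mu(\theta)$ has a positive limit as $\theta \to 0$. In codimension two and higher our weights are absolutely convergent integrals, which we do not evaluate in closed form.

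Formula \eqref{eq:intro} has the shape of P.McMullen's local formula for lattice points \cite{McM}. We define the weights by a recursion over faces, as N.Berline and M.Vergne do in \cite{BV}. Their arguments use that the count of lattice points is a valuation. In place of this we prove that magnitude is the integral of a density which depends on the set in an exponentially local way, with constants uniform over all closed sets. The proof uses the exponential weights of J.M.Combes and L.Thomas \cite{CT}. Terminating expansions of a similar kind are known for Szeg\H{o}-type traces on cubes and polygons, by A.Dietlein \cite{Di} and B.Pfirsch \cite{Pf}.

\medskip
The article has two parts.

\medskip
\noindent{\bf Part I. Magnitude and potentials.}
Section \ref{sec:mag} recalls M.Meckes' description of magnitude by Sobolev spaces. Section \ref{sec:local} proves that the potential of a set is local. This lets us attach potentials to unbounded sets, in particular to cones.

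\medskip
\noindent{\bf Part II. Polyhedra.}
Section \ref{sec:fans} concerns polyhedral complexes, and the scale on which they look like their tangent fans. Section \ref{sec:formula} defines the weights and proves the main theorem. Section \ref{sec:weights} treats the weights of facets and of sharp planar corners.

\section{Magnitude}
\label{sec:mag}

We recall weightings and potentials, and two standard properties of Sobolev spaces. Functions and distributions are real, and $B(x,r)$ is the open ball. The letters $C$ and $c$ denote positive constants which may change from line to line. In this section and the next they depend only on $n$.

\subsection{Weightings and potentials}
Put
\[ s = \frac{n+1}{2}, \qquad \gamma_n = n!\,\omega_n. \]
With $\hat f(\xi) = \int f(x)e^{-ix\cdot\xi}dx$, the Fourier transform of $e^{-|x|}$ is $\gamma_n(1+|\xi|^2)^{-s}$. Let $H = H^s(\RR^n)$ and $W = H^{-s}(\RR^n)$, with the norms
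\[ \|h\|_H^2 = \frac{1}{\gamma_n(2\pi)^n}\int (1+|\xi|^2)^{s}|\hat h|^2 d\xi, \qquad
\|w\|_W^2 = \frac{\gamma_n}{(2\pi)^n}\int (1+|\xi|^2)^{-s}|\hat w|^2 d\xi. \]
These spaces are dual to each other, and we write $\langle w,h\rangle$ for the pairing. Convolution with $e^{-|x|}$ is an isometry $Z : W \to H$, and $\langle w, Zw\rangle = \|w\|_W^2$. The point masses $\delta_x$ have norm one in $W$. The elements of $H$ are continuous functions with $|h(x)| \leq \|h\|_H$.

For compact $X \sus \RR^n$ let $W_X$ be the closed span in $W$ of the $\delta_x$ with $x \in X$. It annihilates every $h \in H$ which vanishes on $X$.

\begin{fact} \label{fact:meckes}
For compact $X$ there is a unique $w_X \in W_X$, the {\it weighting}, such that the {\it potential} $h_X = Zw_X$ equals $1$ on $X$. Moreover
\[ \Mag(X) = \|h_X\|_H^2 = \min\{ \|h\|_H^2 \, : \, h \in H,\ h = 1 \text{ on } X \}, \]
and $\langle w_X, h\rangle = \Mag(X)$ for every $h \in H$ equal to $1$ on $X$. See \cite[Sections 3--5]{Me}.
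\end{fact}

For the empty set, the weighting and the potential are zero.

\subsection{Localizing Sobolev norms}
Fix an integer $N \geq s$. Fix also $\chi \in C_c^\infty(\RR^n)$ whose translates $\chi_j = \chi(\cdot - j)$, $j \in \ZZ^n$, satisfy $\sum_j \chi_j^2 = 1$.

\begin{fact} \label{fact:sobolev}
Let $V$ be either $H$ or $W$.
\begin{itemize}
\item[a.] Multiplication by a smooth function $f$ has norm at most $C\|f\|_{C^N}$ on $V$.
\item[b.] The map $u \mapsto (\chi_j u)_j$ from $V$ to $\ell^2(\ZZ^n;V)$ is bounded. So is the map $(u_j)_j \mapsto \sum_j \chi_j u_j$ in the other direction.
\end{itemize}
Indeed, for $H^N(\RR^n)$ both parts follow from the Leibniz rule and the bounded overlap of the supports. They follow for $H^{-N}(\RR^n)$ by duality, and for the orders in between by interpolation.
\end{fact}

By part a, multiplication by such an $f$ with finite $C^N$-norm maps $W_X$ into $W_{X \cap \operatorname{supp} f}$.

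\section{Locality}
\label{sec:local}

We show that the value of a potential at a point is insensitive to the distant parts of the set. No regularity of the set is assumed.

\subsection{Exponential weights}
For $\eps > 0$ let
\[ \rho_\eps(x) = \exp\big(-\eps\sqrt{1+|x|^2}\,\big). \]
This is a Schwartz function, and so is in $H$.

\begin{lemma} \label{lem:CT}
There is $\eps_0 > 0$, depending only on $n$, with the following property. Let $0 < \eps \leq \eps_0$ and $\rho = \rho_\eps$. Then for every compactly supported $v \in W$:
\begin{itemize}
\item[a.] $\langle \rho v, \rho Zv\rangle \geq \frac12\|\rho v\|_W^2$,
\item[b.] $\|\rho Zv\|_H \leq \frac32 \|\rho v\|_W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T = \rho Z\rho^{-1} - Z$, acting on compactly supported elements of $W$. With $u = \rho v$ we have $\rho Zv = Zu + Tu$. So both parts follow if $\|Tu\|_H \leq \frac12\|u\|_W$.

The operators $Z_{ij} = \chi_i Z\chi_j : W \to H$ satisfy
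\[ \|Z_{ij}\| \leq Ce^{-|i-j|}. \]
For bounded $|i-j|$ this is Fact \ref{fact:sobolev}a. For large $|i-j|$ the kernel $\chi_i(x)e^{-|x-y|}\chi_j(y)$ is smooth with support of bounded size, and each of its derivatives is $O(e^{-|i-j|})$.

Put $\sigma_j = \rho/\rho(j)$. Then
\[ T_{ij} := \chi_i T\chi_j = (\sigma_j - 1)Z_{ij}\sigma_j^{-1} + Z_{ij}(\sigma_j^{-1} - 1). \]
The function $\sqrt{1+|x|^2}$ is $1$-Lipschitz, and its derivatives of positive order are bounded. Let $\eps \leq 1/4$. On the unit neighbourhood of $\operatorname{supp}\chi_i$, the functions $\sigma_j^{\pm1} - 1$ then have $C^N$-norm at most $C\eps(1+|i-j|)e^{\eps|i-j|}$. We use this for the factor to the left of $Z_{ij}$, and its case $i=j$ for the factors to the right. Fact \ref{fact:sobolev}a gives
\[ \|T_{ij}\| \leq C\eps(1+|i-j|)e^{-3|i-j|/4}. \]
Now $Tu = \sum_i \chi_i\sum_j T_{ij}(\chi_j u)$. By Fact \ref{fact:sobolev}b and Young's inequality on $\ZZ^n$ we get $\|Tu\|_H \leq C\eps\|u\|_W$. It remains to choose $\eps_0$ small.
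\end{proof}

\begin{lemma} \label{lem:bound}
Let $0<\eps \leq \eps_0$. Then $\|\rho_\eps w_X\|_W \leq 2\|\rho_\eps\|_H$ for every compact $X$.
\end{lemma}

\begin{proof}
Write $\rho = \rho_\eps$. The function $\rho Zw_X - \rho$ is in $H$ and vanishes on $X$, while $\rho w_X \in W_X$. So by Lemma \ref{lem:CT}a
\[ \tfrac12\|\rho w_X\|_W^2 \leq \langle \rho w_X, \rho Zw_X\rangle = \langle \rho w_X, \rho\rangle \leq \|\rho w_X\|_W\|\rho\|_H. \qedhere \]
\end{proof}

\subsection{Potentials are local}

\begin{theorem} \label{thm:local}
There are $C,c>0$, depending only on $n$, such that the following holds. If $X,Y$ are compact, $r \geq 0$, and $X \cap B(x,r) = Y \cap B(x,r)$, then
\[ |h_X(x) - h_Y(x)| \leq Ce^{-cr}. \]
\end{theorem}

\begin{proof}
We may assume $x = 0$. Let $v = w_X - w_Y$ and $\rho = \rho_{\eps_0}$. By Lemma \ref{lem:CT}b
\[ \rho(0)\,|h_X(0) - h_Y(0)| \leq \|\rho Zv\|_H \leq \tfrac32\|\rho v\|_W. \]
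So we must show $\|\rho v\|_W \leq Ce^{-cr}$. For $r \leq 3$ this is Lemma \ref{lem:bound}.

For $r > 3$ choose a smooth function $\psi$ supported in $B(0,r)$ and equal to $1$ on $B(0,r-2)$, with $C^N$-norm bounded independently of $r$. The sets $X$ and $Y$ agree on the support of $\psi$, so $\psi\rho v \in W_{X\cap Y}$. Also $Zv = h_X - h_Y$ vanishes on $X \cap Y$. Hence $\langle \psi\rho v, \rho Zv\rangle = 0$, and Lemma \ref{lem:CT} gives
\[ \tfrac12\|\rho v\|_W^2 \leq \langle (1-\psi)\rho v, \rho Zv\rangle \leq \tfrac32\,\|(1-\psi)\rho v\|_W\,\|\rho v\|_W. \]
Therefore
\[ \|\rho v\|_W \leq 3\|(1-\psi)\rho v\|_W \leq C\,\|(1-\psi)\rho^{1/2}\|_{C^N}\,\|\rho^{1/2}v\|_W. \]
The first norm on the right is at most $Ce^{-\eps_0 r/2}$. The second is at most $C$, by Lemma \ref{lem:bound} with $\eps = \eps_0/2$.
\end{proof}

For a {\it closed} set $X$, define its potential by
\[ h_X = \lim_{R\to\infty} h_{X \cap \overline{B}(0,R)}. \]
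By Theorem \ref{thm:local} the limit exists locally uniformly, and the theorem extends to closed sets with the same constants. The theorem also shows that the limit does not depend on the choice of origin. So $X \mapsto h_X$ commutes with isometries. The function $h_X$ is continuous and equals $1$ on $X$. Comparing $X$ with the empty set, we get
\begin{equation} \label{eq:decay}
|h_X(x)| \leq Ce^{-c\dist(x,X)}.
\end{equation}

The following formula is found in \cite{LM}. We include the short argument.

\begin{corollary} \label{cor:integral}
For compact $X$, we have $\displaystyle \Mag(X) = \frac{1}{\gamma_n}\int_{\RR^n} h_X$.
\end{corollary}

\begin{proof}
The potential is integrable by \eqref{eq:decay}, and $w_X$ has compact support. So the identity $\hat h_X = \gamma_n(1+|\xi|^2)^{-s}\hat w_X$ may be evaluated at $\xi = 0$. If $f \in C_c^\infty(\RR^n)$ equals $1$ near $X$, then $\hat w_X(0) = \langle w_X,f\rangle = \Mag(X)$.
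\end{proof}

The next lemma is only needed for Theorem \ref{thm:corner}.

\begin{lemma} \label{lem:cont}
Let $X_k$ and $X$ be closed convex sets, where $X$ has non-empty interior. Suppose that for all large $R$ the sets $X_k \cap \overline B(0,R)$ converge to $X \cap \overline B(0,R)$ in the Hausdorff metric. Then $h_{X_k} \to h_X$ pointwise.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:local} we may assume that the sets are compact. Translate so that $0$ is interior to $X$. Given $\lambda > 1$, convexity gives $\lambda^{-1}X \sus X_k \sus \lambda X$ for large $k$.

For compact $A \sus A'$, Fact \ref{fact:meckes} shows that the inner product of $h_A$ and $h_{A'}$ in $H$ is $\langle w_A, h_{A'}\rangle = \Mag(A)$. So $\|h_{A'} - h_A\|_H^2 = \Mag(A') - \Mag(A)$. It follows that
\[ \|h_{X_k} - h_X\|_H \leq 2\big(\Mag(\lambda X) - \Mag(\lambda^{-1}X)\big)^{1/2}. \]
The dilation $h \mapsto h(\cdot/t)$ has norm on $H$ tending to $1$ as $t \to 1$. By the minimum in Fact \ref{fact:meckes}, the right side above then tends to $0$ as $\lambda \to 1$.
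\end{proof}

\section{Complexes and tangent fans}
\label{sec:fans}

Near each of its points a polyhedral complex coincides with a fan. We fix notation for this, and estimate the size of the balls on which it is true.

\subsection{Tangent fans}
A {\it complex} $\cK$ is a finite set of non-empty convex polyhedra in $\RR^n$, its {\it cells}. It contains the non-empty faces of its cells, and two cells are either disjoint or meet in a common face. The union of the cells is $|\cK|$. Every finite union of polytopes is $|\cK|$ for some complex. For a cell $F$, let $\pi_F$ be the orthogonal projection on the affine span $\aff F$.

A {\it fan} is a complex with a smallest cell $L$. Then $L$ is an affine subspace. Each cell is invariant under translations along $L$, and under dilations about points of $L$.

Let $F \sus G$ be cells of $\cK$, and $p$ a relative interior point of $F$. The {\it tangent cone} of $G$ at $F$, and the {\it tangent fan} of $\cK$ at $F$, are
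\[ \cone_F(G) = p + \RR_{\geq 0}(G - p), \qquad T_F\cK = \{ \cone_F(G) \, : \, G \in \cK,\ G \supseteq F \}. \]
The smallest cell of $T_F\cK$ is $\aff F$.

\begin{fact} \label{fact:cones}
The cone $\cone_F(G)$ is defined by those of the inequalities defining $G$ which are equalities on $F$. Its affine span is $\aff G$. The map $G \mapsto \cone_F(G)$ is an isomorphism of posets from the cells containing $F$ to the cells of $T_F\cK$, and
\[ T_{\cone_F(G)}(T_F\cK) = T_G\cK. \]
This follows by applying \cite[Prop. 4.4, Cor. 4.5]{FM} to each cell.
\end{fact}

\subsection{Conical balls}

\begin{definition}
An open set $U$ is {\it conical} for $\cK$ if it is disjoint from $|\cK|$, or if there is a cell $E$, a {\it centre} of $U$, such that:
\begin{itemize}
\item the cells not containing $E$ are disjoint from $U$,
\item $F \cap U = \cone_E(F) \cap U$ for each cell $F \supseteq E$.
\end{itemize}
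\end{definition}

An open subset of a conical set is conical. A relative interior point of a cell $E$ has a conical neighbourhood with centre $E$.

\begin{lemma} \label{lem:conical} \hskip 1mm
\begin{itemize}
\item[a.] Let $\cC$ be a fan with smallest cell $L$. There is $\delta > 0$ such that for $x \notin L$, the ball $B(x,\delta\dist(x,L))$ is disjoint from $|\cC|$ or is conical with a centre $E \neq L$.
\item[b.] Let $|\cK|$ be compact. There is $\delta > 0$ such that for all $t>0$, every ball of radius $\delta t$ is conical for $t\cK$.
\item[c.] Let $P \sus \RR^n$ be a convex $n$-polytope whose shortest edge has length $\ell$. There is $\delta>0$, depending only on the normal fan of $P$, such that every ball of radius $\delta\ell$ is conical for the complex of faces of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
a. Assume $0 \in L$. By translating along $L$ and dilating, we may take $x$ on the unit sphere of $L^\perp$. Each point of this sphere has a neighbourhood of the required kind. Let $\delta$ be a Lebesgue number of this cover.

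b. By compactness there is $\delta$ such that $B(p,2\delta)$ is conical for each $p \in |\cK|$. A ball of radius $\delta$ which meets $|\cK|$ is contained in one of these. Now dilate by $t$.

c. Let $P$ be defined by $f_1,\ldots,f_m \geq 0$, where $f_i$ is the signed distance to the hyperplane of the facet $F_i$. Let $\beta$ be the smallest non-zero absolute value of the slope of an $f_i$ along an edge. It depends only on the normal fan. If $v$ is a vertex with $f_i(v) > 0$, then $f_i$ decreases along some edge from $v$. Hence $f_i(v) \geq \beta\ell$.

Put $r = \beta\ell/(2m)$. Let $B$ be a ball of radius $r$ containing a point $p \in P$, and let
\[ I = \{ i \, : \, f_i(p) < 2r \}. \]
The affine function $\sum_{i \in I} f_i$ is less than $\beta\ell$ at $p$, and so also at some vertex $v$. Then $f_i(v) = 0$ for all $i \in I$. So $E = P \cap \bigcap_{i \in I}F_i$ is a non-empty face.

If $F_j$ does not contain $E$, then $j \notin I$, and so $f_j > 0$ on $B$. A face not containing $E$ lies in such a facet, and is therefore disjoint from $B$. For a face $F \supseteq E$, we get $\cone_E(F)$ from $F$ by dropping the inequalities $f_j \geq 0$ of these facets. This makes no change in $B$. Thus $B$ is conical with centre $E$.
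\end{proof}

\section{The local formula}
\label{sec:formula}

We split the potential of a fan into terms, one for each cell, and show that the term of the smallest cell is concentrated near that cell. The same terms then describe the potential of any large polyhedron.

\subsection{The profile of a fan}

\begin{definition} \label{def:profile}
The {\it profile} of a fan $\cC$ is the function $\eta_\cC : \RR^n \to \RR$ defined recursively by
\begin{equation} \label{eq:profile}
h_{|\cC|}(x) = \sum_{G \in \cC} \one_G(\pi_G x)\, \eta_{T_G\cC}(x).
\end{equation}
\end{definition}

The term of the smallest cell $L$ is $\eta_\cC(x)$. For the other cells $T_G\cC$ has fewer cells than $\cC$, so \eqref{eq:profile} does determine $\eta_\cC$. By induction it is a bounded Borel function, and $\cC \mapsto \eta_\cC$ commutes with isometries. In particular $\eta_\cC$ is invariant under translations along $L$. We say that $\cC$ has {\it decaying profile} if for some $C,c>0$, depending on $\cC$,
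\begin{equation} \label{eq:etadecay}
|\eta_\cC(x)| \leq Ce^{-c\dist(x,L)}, \qquad x \in \RR^n.
\end{equation}

\begin{lemma} \label{lem:compare}
Let $\cK$ be a complex, and $\cS$ a set of cells $F$ for which $T_F\cK$ has decaying profile. Suppose $B = B(x,r)$ is disjoint from $|\cK|$, or is conical with a centre $E$ such that all cells containing $E$ are in $\cS$. Then
\[ \Big| h_{|\cK|}(x) - \sum_{F \in \cS}\one_F(\pi_F x)\,\eta_{T_F\cK}(x) \Big| \leq Ce^{-cr}. \]
The constants depend only on $n$, the cardinality of $\cS$, and the constants in \eqref{eq:etadecay} for the fans $T_F\cK$ with $F \in \cS$.
\end{lemma}

\begin{proof}
If $B$ is disjoint from $|\cK|$, put $F' = \emptyset$ for every cell $F$. Otherwise put $F' = \cone_E(F)$ when $F \supseteq E$, and $F' = \emptyset$ for the remaining cells. In both cases $F \cap B = F' \cap B$ for all $F$. So if $Y$ is the union of the $F'$, Theorem \ref{thm:local} gives $|h_{|\cK|}(x) - h_Y(x)| \leq Ce^{-cr}$.

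We have
\[ h_Y(x) = \sum_{F \in \cS}\one_{F'}(\pi_F x)\,\eta_{T_F\cK}(x). \]
In the first case both sides are zero. In the second case this is \eqref{eq:profile} for the fan $T_E\cK$, by Fact \ref{fact:cones}.

Compare this sum term by term with the sum in the statement. If $\pi_F x \in B$, then $\one_{F'}(\pi_Fx) = \one_F(\pi_Fx)$ and the two terms are equal. If $\pi_Fx \notin B$, then $\dist(x,\aff F) \geq r$, and both terms are $O(e^{-cr})$ by \eqref{eq:etadecay}.
\end{proof}

\begin{proposition} \label{pro:decay}
Every fan has decaying profile.
\end{proposition}

\begin{proof}
We use induction on the number of cells. Let $\cC$ have smallest cell $L$, and let $\cS = \cC \setminus \{L\}$. Since $\eta_\cC$ is bounded, we need only consider $x \notin L$. By Lemma \ref{lem:conical}a and the induction hypothesis, Lemma \ref{lem:compare} applies with $r = \delta\dist(x,L)$. By \eqref{eq:profile}, the quantity it estimates is $|\eta_\cC(x)|$.
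\end{proof}

\begin{definition}
Let $\cC$ be a fan with smallest cell $L$, and let $p \in L$. The {\it weight} of $\cC$ is
\[ \mu(\cC) = \frac{1}{\gamma_n}\int_{\pi_L^{-1}(p)}\eta_\cC. \]
When $L = \RR^n$ the integral is the value at $p$. The weight of a convex polyhedral cone is the weight of the fan of its faces.
\end{definition}

By Proposition \ref{pro:decay} the integral converges absolutely. It depends only on the congruence class of $\cC$ in $\RR^n$.

\subsection{The magnitude of a polyhedron}
We use the convention that a point has volume $1$.

\begin{theorem} \label{thm:main} \hskip 1mm
\begin{itemize}
\item[a.] Let $X \sus \RR^n$ be a finite union of polytopes, and $\cK$ a complex with $|\cK| = X$. There is $c>0$ such that, as $t \to \infty$,
\[ \Mag(tX) = \sum_{F \in \cK}\mu(T_F\cK)\,\vol(F)\,t^{\dim F} + O(e^{-ct}). \]
\item[b.] Let $P \sus \RR^n$ be a convex $n$-polytope whose shortest edge has length $\ell$. Then
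\[ \Big|\Mag(P) - \sum_{F \text{ face of } P}\mu(\cone_F(P))\,\vol(F)\Big| \leq C(1+\diam P)^n e^{-c\ell}, \]
where $C,c>0$ depend only on the normal fan of $P$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider first any complex $\cK$ with $X = |\cK|$ compact, such that every ball of radius $r$ is conical. Let
\[ D(x) = h_X(x) - \sum_{F \in \cK}\one_F(\pi_Fx)\,\eta_{T_F\cK}(x). \]
The constants below depend only on the list of congruence classes of the fans $T_F\cK$.

By Lemma \ref{lem:compare} and Proposition \ref{pro:decay} we have $|D(x)| \leq Ce^{-cr}$. If $\pi_Fx \in F$, then $\dist(x,\aff F) \geq \dist(x,X)$. So \eqref{eq:decay} and \eqref{eq:etadecay} also give $|D(x)| \leq Ce^{-c\dist(x,X)}$. Taking the geometric mean of the two bounds,
\[ \int_{\RR^n}|D| \leq Ce^{-cr/2}\int_{\RR^n}e^{-c\dist(x,X)/2}\,dx \leq C(1+\diam X)^ne^{-cr/2}. \]
The profile $\eta_{T_F\cK}$ is invariant under translations along $\aff F$. By Fubini's theorem, the term of $F$ in $D$ then has integral $\gamma_n\,\mu(T_F\cK)\vol(F)$. With Corollary \ref{cor:integral} we obtain
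\begin{equation} \label{eq:general}
\Big|\Mag(X) - \sum_{F\in\cK}\mu(T_F\cK)\vol(F)\Big| \leq C(1+\diam X)^ne^{-cr}.
\end{equation}

For part a, apply \eqref{eq:general} to $t\cK$. Its tangent fans are translates of those of $\cK$, and by Lemma \ref{lem:conical}b we may take $r = \delta t$. The factor $(1+t\diam X)^n$ is absorbed by decreasing $c$.

For part b, the normal fan determines the tangent cones of $P$ up to translation. By Lemma \ref{lem:conical}c we may take $r = \delta\ell$.
\end{proof}

The polynomial in part a is determined by the magnitude function, so it does not depend on the choice of $\cK$. Part b gives an analogue for magnitude of Minkowski's theorem on mixed volumes.

\begin{corollary}
Let $P_1,\ldots,P_k \sus \RR^n$ be convex polytopes whose sum is $n$-dimensional. There are a polynomial $q$ of degree $n$ and $C,c>0$ such that for all $t_1,\ldots,t_k \geq 1$
\[ \big|\Mag(t_1P_1+\cdots+t_kP_k) - q(t_1,\ldots,t_k)\big| \leq C\,(\max_i t_i)^n\,e^{-c\min_i t_i}. \]
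\end{corollary}

\begin{proof}
The normal fan of $\sum t_iP_i$ does not depend on the $t_i$. The face with a given normal cone is $\sum t_iF_i$ for fixed faces $F_i$ of $P_i$. Its volume is a homogeneous polynomial in the $t_i$, of degree its dimension. For an edge this is a non-zero linear form with non-negative coefficients. Now apply Theorem \ref{thm:main}b.
\end{proof}

\section{Facets and sharp corners}
\label{sec:weights}

The potential of $\RR^n$ is $1$, so $\mu(\RR^n) = 1/\gamma_n$. We now find the weight of a half-space, and the asymptotics of the weight of a thin planar sector. Both are read off from the potential of a slab.

\subsection{Slabs}
On the real line let $\Lambda = (1-\partial^2)^s$, where still $s = (n+1)/2$. Give $H^s(\RR)$ the norm defined by $\|f\|_s^2 = \langle\Lambda f,f\rangle$. For $a>0$ put
\[ M(a) = \min\{\|f\|_s^2 \, : \, f \in H^s(\RR),\ f = 1 \text{ on } [0,a]\}. \]
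We shall use that $C_c^\infty(\RR\setminus[0,a])$ is dense in the space of $f \in H^s(\RR)$ vanishing on $[0,a]$. To see this, split $f$ into its left and right parts, translate these outwards, and mollify.

\begin{lemma} \label{lem:slab}
The potential of the slab $\Sigma = \RR^{n-1}\times[0,a]$ has the form $h_\Sigma(x) = h(x_n)$, and $\int_\RR h = M(a)$.
\end{lemma}

\begin{proof}
The form of $h_\Sigma$ follows from translation invariance. Let $X_k = \Sigma\cap\overline B(0,k)$. The $h_{X_k}$ are uniformly bounded and converge pointwise to $h_\Sigma$. So they converge as tempered distributions. Since $(1-\Delta)^sh_{X_k} = \gamma_nw_{X_k}$ is supported in $\Sigma$, the distribution $u = \Lambda h$ is supported in $[0,a]$.

By Lemmas \ref{lem:CT}b and \ref{lem:bound}, the functions $\rho_{\eps_0}h_{X_k}$ are bounded in $H$. So $h_\Sigma$ is locally in $H^s(\RR^n)$, and hence $h$ is locally in $H^s(\RR)$. Also $h = \Lambda^{-1}u$. Away from the origin the kernel of $\Lambda^{-1}$ is smooth, and decays exponentially with all its derivatives. Thus $h \in H^s(\RR)$.

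Now $h = 1$ on $[0,a]$, and $h$ is orthogonal in $H^s(\RR)$ to $C_c^\infty(\RR\setminus[0,a])$. So $h$ is the minimizer in the definition of $M(a)$. If $f \in C_c^\infty(\RR)$ equals $1$ near $[0,a]$, then $h$ is orthogonal to $h-f$, and
\[ M(a) = \|h\|_s^2 = \langle u,f\rangle = \hat u(0) = \hat h(0). \qedhere \]
\end{proof}

The next computation starts from the Wiener--Hopf factorization of $\Lambda$, which is also what produces the boundary term in \cite{GGL}. Part b is an instance of reflection positivity.

\begin{lemma} \label{lem:M} \hskip 1mm
\begin{itemize}
\item[a.] $M(a) = a + 2s + O(e^{-a})$ as $a \to \infty$.
\item[b.] If $n=2$, then $M(a) \geq \max(a+3,\pi)$ for all $a>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Deforming the contour in the Fourier integral onto the cut $[i,i\infty)$, we find that the convolution kernel of $\Lambda$ at $y \neq 0$ is
\[ -\frac{\sin\pi s}{\pi}\int_1^\infty(\lambda^2-1)^se^{-\lambda|y|}\,d\lambda. \]
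For a bounded function $f$ supported in $(-\infty,0]$, write $f^*(y) = f(a-y)$ and $\tilde f(\lambda) = \int e^{\lambda y}f(y)\,dy$. For two such functions we then have
\begin{equation} \label{eq:Q}
Q(f_1,f_2) := \int_{-\infty}^0(\Lambda f_1^*)\,f_2 = -\frac{\sin\pi s}{\pi}\int_1^\infty(\lambda^2-1)^se^{-\lambda a}\,\tilde f_1(\lambda)\tilde f_2(\lambda)\,d\lambda.
\end{equation}

Let
\[ \varphi(y) = \frac{1}{\Gamma(s)}\int_0^{\max(-y,0)}z^{s-1}e^{-z}\,dz, \qquad g = 1-\varphi-\varphi^*. \]
Then $\tilde\varphi(\lambda) = \lambda^{-1}(1+\lambda)^{-s}$, and $g = 1$ on $[0,a]$. Also $1-\varphi = (1-\partial)^{-s}\one_{(0,\infty)}$. So $\Lambda(1-\varphi) = (1+\partial)^s\one_{(0,\infty)}$, which vanishes on $(-\infty,0)$. Hence
\begin{equation} \label{eq:gf}
\langle\Lambda g,f\rangle = -Q(\varphi,f), \qquad f \in C_c^\infty(-\infty,0).
\end{equation}
From $i\xi\,\hat g(\xi) = (1-i\xi)^{-s} - e^{-i\xi a}(1+i\xi)^{-s}$ we see that $g \in H^s(\RR)$, and that
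\[ \|g\|_s^2 = \frac1\pi\ \mathrm{p.v.}\!\int_\RR\Big(1-e^{i\xi a}\Big(\frac{1+i\xi}{1-i\xi}\Big)^s\Big)\frac{d\xi}{\xi^2}. \]
The integrand has a simple pole at $0$, with residue $-i(a+2s)$. Deforming onto the same cut as before gives
\[ \|g\|_s^2 = a+2s-\frac{2\sin\pi s}{\pi}\int_1^\infty e^{-\lambda a}\Big(\frac{\lambda-1}{\lambda+1}\Big)^s\frac{d\lambda}{\lambda^2} = a+2s+2Q(\varphi,\varphi). \]

The minimizer for $M(a)$ is unique, and so is symmetric about $a/2$. It is therefore a limit of functions $g-f-f^*$ with $f \in C_c^\infty(-\infty,0)$. Expanding $\|g-f-f^*\|_s^2$ with the help of \eqref{eq:gf}, we get
\begin{equation} \label{eq:M}
M(a) = a+2s+2\inf_f\big(\|f\|_s^2+Q(\varphi+f,\varphi+f)\big).
\end{equation}

a. For $\lambda \geq 1$ we have $|\tilde\varphi(\lambda)| \leq 1$ and $|\tilde f(\lambda)| \leq \|f\|_s$. So for $a \geq 1$, \eqref{eq:Q} gives $|Q(\varphi+f,\varphi+f)| \leq Ce^{-a}(1+\|f\|_s^2)$. For large $a$ the infimum in \eqref{eq:M} then lies between $-Ce^{-a}$ and $Ce^{-a}$.

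b. Now $s=3/2$ and $\sin\pi s=-1$. So $Q$ is positive semidefinite, and \eqref{eq:M} gives $M(a) \geq a+3$. Finally, if $f(0)=1$, the Cauchy--Schwarz inequality gives
\[ 1 \leq \|f\|_s^2\cdot\frac{1}{2\pi}\int_\RR(1+\xi^2)^{-3/2}d\xi = \frac{\|f\|_s^2}{\pi}. \qedhere \]
\end{proof}

\subsection{Facets}

\begin{proposition} \label{pro:facet}
A half-space in $\RR^n$ has weight $(n+1)/(2\gamma_n)$.
\end{proposition}

\begin{proof}
Let $U = \{x_n \leq a\}$. By \eqref{eq:profile} its profile is $h_U-\one_U$, so $\gamma_n\mu(U) = \int_a^\infty h_U(0,y)\,dy$. For $y \geq a/2$, the slab $\Sigma$ and the half-space $U$ agree in the ball of radius $y$ about $(0,y)$. By Lemma \ref{lem:slab}, symmetry, and Theorem \ref{thm:local},
\[ M(a) = 2\int_{a/2}^\infty h_\Sigma(0,y)\,dy = a+2\gamma_n\mu(U)+O(e^{-ca}). \]
Letting $a \to \infty$, Lemma \ref{lem:M}a gives $\gamma_n\mu(U)=s$.
\end{proof}

Since $\gamma_2=2\pi$, this completes the proof of \eqref{eq:polygon}.

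\begin{example}
Let $\mu_1$ be the weight of a right-angled wedge in $\RR^3$, and $\mu_0$ the weight of an octant. For the cube of side $t$,
\[ \Mag([0,t]^3) = \frac{t^3}{8\pi}+\frac{3t^2}{2\pi}+12\mu_1t+8\mu_0+O(e^{-ct}). \]
\end{example}

\subsection{Sharp corners}
Let $n=2$, and write $\mu(\theta)$ for the weight of a sector of angle $\theta$.

\begin{theorem} \label{thm:corner}
The function $\theta\mu(\theta)$ is bounded on $(0,\pi/2]$, and
\[ \lim_{\theta\to0}\theta\mu(\theta) = \frac{1}{2\pi}\int_0^\infty\big(M(a)-a-3\big)\,da \geq \frac{(\pi-3)^2}{4\pi} > 0. \]
\end{theorem}

\begin{proof}
Let $0<\theta\leq\pi/2$ and $\tau=\tan(\theta/2)$. The sector is $S=U_+\cap U_-$, where $U_\pm=\{(x,y) : \pm y\leq\tau x\}$. Let $E_\pm$ be its boundary rays. By \eqref{eq:profile} the profile of $S$ is
\[ \eta(p) = h_S(p)-\one_S(p)-\sum_\pm\one_{E_\pm}(\pi_{E_\pm}p)\,\big(h_{U_\pm}(p)-\one_{U_\pm}(p)\big), \]
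and $2\pi\mu(\theta)=\int_{\RR^2}\eta$. The constants in this proof do not depend on $\theta$.

Let $p=(x,y)$ with $x<0$. Then $\dist(p,S)\geq|p|/\sqrt2$. A term of the sum vanishes unless $p \notin U_\pm$ and $\pi_{E_\pm}p\in S$, and in that case $\dist(p,U_\pm)\geq\dist(p,S)$. So \eqref{eq:decay} gives $|\eta(p)|\leq Ce^{-c|p|}$. The half-plane $x<0$ therefore contributes $O(1)$ to the integral.

Now let $x>0$ and $y\geq0$, and let $a=2\tau x$ be the width of $S$ at $x$. Then $p\in U_-$ and $\pi_{E_+}p\in E_+$, so
\[ \eta(p)=h_S(p)-h_{U_+}(p). \]
The ball about $p$ of radius $(y+a/2)/\sqrt2$ is contained in $U_-$. So $S$ and $U_+$ agree there, and Theorem \ref{thm:local} gives
\begin{equation} \label{eq:dom}
|\eta(p)|\leq Ce^{-c(y+a)}.
\end{equation}
The profile is even in $y$. Substituting $a$ for $x$, we get
\[ 2\tau\cdot2\pi\mu(\theta) = O(\tau)+2\int_0^\infty\!\!\int_0^\infty(h_S-h_{U_+})\Big(\frac{a}{2\tau},y\Big)\,dy\,da. \]
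By \eqref{eq:dom} this is bounded, which proves the first statement.

Fix $a$, and translate by $(-a/(2\tau),0)$. As $\theta\to0$, the translates of $S$ converge to the strip $\{|y|\leq a/2\}$ in the sense of Lemma \ref{lem:cont}. Those of $U_+$ converge to the half-plane $\{y\leq a/2\}$. Over the ray $y\geq0$, the potential of the strip has integral $M(a)/2$ by Lemma \ref{lem:slab}. The potential of the half-plane has integral $a/2+3/2$ by Proposition \ref{pro:facet}. Since $2\tau/\theta\to1$, Lemma \ref{lem:cont} and dominated convergence give the stated limit.

By Lemma \ref{lem:M}b the integrand $M(a)-a-3$ is at least $\max(0,\pi-3-a)$. This gives the lower bound.
\end{proof}

\begin{remark}
For an isosceles triangle whose apex angle $\theta$ tends to $0$, the two base angles have bounded weight. So the constant term in \eqref{eq:polygon} grows like a positive multiple of $1/\theta$, although the Euler characteristic stays equal to $1$.
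\end{remark}

\end{document}
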